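# Contention Resolution for Matroid Intersection via Positive Semidefinite Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contention resolution rounds a fractional solution by sampling elements independently and keeping a feasible subset. For the intersection of $k$ matroids, the best general guarantee is $(1-e^{-k})/k$, due to MacRury, Nuti and Vondrák (2026), who ask whether it is tight. We give a random-order scheme whose output is almost as valuable as an independent sample for every gross substitutes objective. For two matroids and the cardinality objective, this raises the random-order guarantee from $0.432$ to $0.468$. For arbitrary weights, it raises the offline guarantee from $0.317$ to $0.343$ for three matroids, and from $0.245$ to $0.260$ for four. For one matroid and a coverage objective hidden from the scheme, we determine the optimal ratio, which is $1-e^{-(1-1/e)}$. The main tool is a matrix of matroid exchanges that is both nonnegative and positive semidefinite. The case of arbitrary weights with irrevocable random-order decisions remains open.

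## 1. Introduction

The contention resolution problem is specified by matroids $M_1,\dots,M_k$ on a finite set $E$ and a vector $x$ that lies in each of their polytopes. Each element $e$ is *active* independently with probability $x_e$. The task is to select a set of active elements that is independent in every matroid and retains as much of the value of $x$ as possible.

Such schemes are standard rounding tools in submodular maximization [6], prophet inequalities [9, 13] and stochastic probing [2]. For $k$ matroids, MacRury, Nuti and Vondrák [16] recently obtained the guarantee
$$c_k:=\frac{1-e^{-k}}{k},$$
even when the elements arrive in random order. This value can be beaten for hypergraph matchings [14]. They leave open whether it is tight for intersections of general matroids.

We improve on $c_k$ in two settings: random-order arrivals with equal weights, and offline selection with arbitrary weights. The following three features distinguish the variants that we study.

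**Arrival models.** An *offline* scheme sees all the active elements at once. A *random-order* scheme sees them in uniformly random order and must accept or reject each one irrevocably. A scheme is *$\alpha$-selectable* if it selects every $e$ with probability at least $\alpha x_e$.

**Objectives.** For a monotone set function $f$, let $f^+(x)$ be the largest value of $\mathbb E f(B)$ over random sets $B$ with marginals $x$. A scheme with output $S$ is *$\alpha$-approximate* for $f$ if $\mathbb E f(S)\ge\alpha f^+(x)$. For the cardinality objective, $f^+(x)=\sum_e x_e$.

**Knowledge of the objective.** A scheme is *objective-oblivious* if it depends on the matroids and on $x$, but not on $f$.

### 1.1. Summary of Results

**Result 1.** *For $k$ matroids there is an objective-oblivious, $c_k$-selectable random-order scheme that is $(1-e^{-c_k})$-approximate for all coverage functions. For all monotone gross substitutes functions, its ratio is at least **0.468**, **0.343** and **0.260** for $k=1,2,3$ respectively.*

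The selectability matches [16]; the new part is the guarantee for nonlinear objectives. The scheme of Adamczyk and Włodarczyk [2] handles all submodular objectives and retains a $1/(k+1)$ fraction of the value of an independent sample. A further factor $1-1/e$ is lost in comparing that sample with $f^+(x)$. Even with $c_k$ in place of $1/(k+1)$, multiplying the two losses would give only about $0.400$, $0.273$ and $0.200$.

The rank function of a matroid is a gross substitutes function. We can therefore treat one constraint as the objective, which has three consequences.

**Corollary 1.** *For the cardinality objective, there is a **0.468**-approximate random-order scheme for the intersection of any two matroids. The ratios for three and four matroids are $0.343$ and $0.260$.*

The previous bounds are $c_2\approx0.432$, $c_3\approx0.317$ and $c_4\approx0.245$ [16]. For bipartite matchings, where both matroids are partition matroids, MacRury, Ma and Grammel [15] obtain $0.476$ and show that $1/2$ cannot be exceeded. Corollary 1 closes more than half of the gap between $c_2$ and $1/2$ for arbitrary matroids.

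**Corollary 2.** *There is a **0.343**-selectable offline scheme for the intersection of any three matroids, and a **0.260**-selectable one for any four.*

Selectability is a guarantee for each element, so Corollary 2 applies to arbitrary weights. The best published bounds that we know of for general matroids are again $c_3$ and $c_4$.

**Corollary 3.** *If one of $k+1$ matroids is a partition matroid with unit capacities, then the conclusions of Corollaries 1 and 2 hold with the constant $1-e^{-c_k}$. This exceeds $c_{k+1}$ for every $k\ge1$.*

Finally, Result 1 is optimal for one matroid and coverage objectives.

**Result 2.** *For one matroid, no objective-oblivious scheme, even an offline one, has a ratio above $1-e^{-(1-1/e)}\approx0.4685$ for all coverage functions. The same bound holds for gross substitutes functions.*

Thus for one matroid our ratio is exact for coverage and within $0.001$ of optimal for gross substitutes.

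Our results do not fully answer the question of [16]. We do not beat $c_k$ when the weights are arbitrary and all decisions are irrevocable. We also make no claim about running time, because the scheme uses expectations over a possibly exponential number of chains of flats.

### 1.2. Description of Techniques

**Attenuating by exchanges.** The scheme maintains a vector $y\le x$ that is feasible after the selected elements are contracted. It selects $e$ at rate $y_e$, and then shrinks each $y_g$ by a fraction $\Delta(e,g)$ to restore feasibility. This is a fractional version of the exchange mechanism of [2]. The rates are realized by an attenuation factor that extends the one Lee and Singla [13] use for a single item.

**Positive semidefinite exchanges.** Shrinking many coordinates at once correlates them, and this can lower a concave objective. We show that the damage is offset by the selection that caused it, provided that $\Delta$ is positive semidefinite.

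The usual basis exchange maps give a nonnegative matrix that need not be positive semidefinite. Log-concave distributions on bases [3] give a positive semidefinite matrix that can have negative entries. We obtain both properties from a random maximal chain of flats, built using principal partitions [10]. Principal partitions are also used, for setting prices, in [12, 16].

**Comparison with a Poisson sample.** Our potential is the expected value of the selected set together with a Poisson sample of the remaining vector. Dughmi, Roughgarden and Yan [7] showed that such functions are concave for sums of matroid rank functions, and we use the same property of the Hessian. The conclusion resembles the submodular dominance of Qiu and Singla [17]. Adamczyk et al. [1] use a different potential to prove concentration for the scheme of [2].

### 1.3. Roadmap

Section 2 collects the facts that we need about objectives. Section 3 constructs the exchange matrix, states and analyzes the scheme, and derives the corollaries. Section 4 proves Result 2.

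## 2. Notation and Preliminaries

For a matroid $M$, let $P(M)$ be the convex hull of its independent sets. Its base polytope consists of the points of $P(M)$ whose coordinates sum to the rank of $M$. We view $M/S$ as a matroid on $E$ in which the elements of $S$ are loops, and we write $y(A)=\sum_{e\in A}y_e$.

For a set function $f$, put $f(e\mid T)=f(T+e)-f(T)$ and define the symmetric matrix
$$H_T(e,g):=f(e\mid T)-f(e\mid T+g).$$

**Definition 1.** A monotone function $f$ with $f(\emptyset)=0$ is *admissible* if every $H_T$ is entrywise nonnegative and positive semidefinite.

An admissible function is submodular, and monotonicity gives
$$0\le H_T(e,g)\le\min\{f(e\mid T),\,f(g\mid T)\}.\tag{1}$$
A *coverage function* is a nonnegative combination of functions $T\mapsto\mathbf 1[T\cap A\neq\emptyset]$.

**Lemma 1.** *Nonnegative combinations of matroid rank functions are admissible. So are monotone gross substitutes functions with $f(\emptyset)=0$. For a coverage function, each entry of $H_T$ is nonincreasing in $T$.*

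*Proof.* For a rank function, $H_T(e,g)$ equals $1$ if $e$ and $g$ lie in the same parallel class of non-loops of $M/T$, and equals $0$ otherwise. So $H_T$ is a direct sum of all-ones blocks and a zero block. Admissibility is preserved by nonnegative combinations.

By [18], a gross substitutes function is submodular and satisfies $H_T(e,g)\ge\min\{H_T(e,h),H_T(h,g)\}$ for distinct $e,g,h\notin T$. By (1), this extends to all triples. Hence for every $\lambda\ge0$, the relation $H_T(e,g)>\lambda$ is symmetric and transitive, and its indicator matrix has the block form above. Integrating over $\lambda$ shows that $H_T$ is positive semidefinite.

For $f(T)=\mathbf 1[T\cap A\ne\emptyset]$, we have $H_T(e,g)=\mathbf 1[e,g\in A,\ T\cap A=\emptyset]$, which is nonincreasing in $T$. ∎

For $u\in\mathbb R_{\ge0}^E$, let $N_g$ be independent Poisson variables with means $u_g$, and let $R=\{g:N_g\ge1\}$. Define $F_S(u):=\mathbb E f(S\cup R)$. Differentiating gives
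$$\partial_eF_S(u)=\mathbb E f(e\mid S\cup R),\qquad -\nabla^2F_S(u)=\mathbb E H_{S\cup R},\qquad F_{S+e}=F_S+\partial_eF_S.\tag{2}$$

**Lemma 2** (Calinescu et al. [5]). *If $f$ is admissible and $c\ge0$, then $F_\emptyset(cx)\ge(1-e^{-c})f^+(x)$.*

*Proof.* Let $B$ attain $f^+(x)$ and be independent of $R$. By (2), submodularity and monotonicity,
$$\frac{d}{dc}F_\emptyset(cx)=\mathbb E\sum_{e\in B}f(e\mid R)\ge f^+(x)-F_\emptyset(cx).$$
Integrating from $F_\emptyset(0)=0$ gives the claim. ∎

We also use Harris's inequality [11]. Two bounded functions of independent real random variables are nonnegatively correlated if both are nonincreasing. They are nonpositively correlated if one is nonincreasing and the other is nondecreasing.

## 3. Algorithm and Analysis for Result 1

### 3.1. Description of Algorithm and Exchange Matrices

A maximal chain of flats $\emptyset=C_0\subset C_1\subset\dots\subset C_r=E$ in a loopless matroid divides $E$ into the *parts* $C_i\setminus C_{i-1}$. Choosing one element from each part always gives a basis, since no choice is spanned by the earlier ones. We write $\Pi(e)$ for the part that contains $e$.

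**Lemma 3.** *Let $M$ be a loopless matroid, and let $z$ be a strictly positive point of its base polytope. There is a random maximal chain of flats such that*
$$\mathbb E\left[\frac1{z(\Pi(e))}\right]=1\qquad\text{for every }e.$$

*Proof.* We induct on the rank $r$. The claim is immediate for $r\le1$, so let $r\ge2$.

Fix a parallel class $C$, and note that $z(C)\le1$. Put $G_0=C$. While $G_{j-1}\ne E$, choose $G_j\supsetneq G_{j-1}$ to maximize
$$\rho_j=\frac{z(G_j\setminus G_{j-1})}{\operatorname{rk}(G_j)-\operatorname{rk}(G_{j-1})}.$$
Each $G_j$ is a flat, because adding a spanned element would increase the ratio. So each *layer* $G_j\setminus G_{j-1}$ is a union of parallel classes of $M$. Maximality has two further consequences. First, the restriction of $z/\rho_j$ to layer $j$ lies in the base polytope of the loopless minor $(M|G_j)/G_{j-1}$. Second, $\rho_1\ge\rho_2\ge\cdots$. The last ratio is at least $1$, since $z(E\setminus G)\ge r-\operatorname{rk}(G)$ for every set $G$. Hence every $\rho_j\ge1$.

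Apply the induction hypothesis to $z/\rho_j$ in each minor, and concatenate the resulting chains after $C$. This gives a random maximal chain of $M$ for which
$$\mathbb E\left[\frac1{z(\Pi(e))}\right]=\begin{cases}1/z(C)&\text{if }e\in C,\\ 1/\rho_j&\text{if }e\text{ is in layer }j.\end{cases}$$

It remains to choose $C$ at random. Put $Q(C,C)=z(C)$, and put $Q(C,C')=z(C')(1-1/\rho_j)$ for a class $C'$ in layer $j$. These numbers are nonnegative. The ranks of the minors sum to $r-1$, so
$$\sum_{C'\ne C}Q(C,C')=(r-z(C))-(r-1)=1-z(C).$$
Thus $Q$ is a stochastic matrix on the parallel classes. Draw $C$ from a stationary distribution $\pi$ of $Q$. For an element $e$ in a class $C'$ with $m=z(C')$,
$$m\,\mathbb E\left[\frac1{z(\Pi(e))}\right]=\pi(C')+\sum_{C\ne C'}\pi(C)\bigl(m-Q(C,C')\bigr).$$
Stationarity gives $\sum_{C\ne C'}\pi(C)Q(C,C')=\pi(C')(1-m)$. The right-hand side is therefore $\pi(C')+(1-\pi(C'))m-\pi(C')(1-m)=m$. ∎

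**Lemma 4.** *For every matroid $M$ and every $y\in P(M)$, there is a symmetric positive semidefinite matrix $\Delta$ with entries in $[0,1]$ such that:*

1. *$\sum_g y_g\Delta(e,g)\le1$ for every $e$;*
2. *if $y_e>0$, then the vector $\bigl(y_g(1-\Delta(e,g))\bigr)_{g\in E}$ lies in $P(M/e)$.*

*Proof.* Restrict $M$ to the support of $y$, and set $\Delta$ to zero elsewhere. Choose $z\ge y$ in the base polytope of the restriction. With the chain from Lemma 3, define
$$\Delta(e,g):=\mathbb E\left[\frac{\mathbf 1[\Pi(e)=\Pi(g)]}{z(\Pi(e))}\right].$$
This is an average of the matrices $\sum_\Pi\mathbf 1_\Pi\mathbf 1_\Pi^{\mathsf T}/z(\Pi)$, so it is positive semidefinite. Lemma 3 gives $0\le\Delta(e,g)\le\Delta(e,e)=1$. The sum in the first property equals $\mathbb E[y(\Pi(e))/z(\Pi(e))]$, which is at most $1$.

For the second property, draw the chain. From each part other than $\Pi(e)$, choose one element with probability proportional to $z$. The chosen elements form a basis together with $e$, so they are independent in $M/e$. By Lemma 3, element $g$ is chosen with probability $z_g(1-\Delta(e,g))$. The vector of these probabilities lies in $P(M/e)$, which is down-closed, and $y\le z$. ∎

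We can now state the scheme. Give the elements independent uniform arrival times in $[0,1]$. If only the order is revealed, these times can be simulated. A *state* is a pair $(S,y)$, where $S$ is independent in every $M_a$, $y\le x$, and $y\in P(M_a/S)$ for every $a$.

For each state, fix a matrix $\Delta_a$ from Lemma 4 for each $M_a/S$, and put
$$\Delta:=\sum_{a=1}^k\Delta_a,\qquad\delta(e,g):=\min\{1,\Delta(e,g)\}.$$
Then $\Delta$ is positive semidefinite, and
$$\sum_g y_g\,\delta(e,g)\le\sum_g y_g\,\Delta(e,g)\le k\qquad\text{for every }e.\tag{3}$$

> **Algorithm 1.** Start from the state $(\emptyset,x)$. When an active element $e$ arrives at time $t$, select it with probability
> $$\frac{y_e(t)}{x_e}\exp\left(-\int_0^t y_e(s)\,ds\right).$$
> If $e$ is selected, add it to $S$ and replace each $y_g$ by $y_g(1-\delta(e,g))$. Otherwise leave the state unchanged.

A selected element has $y_e>0$, so it is not a loop of any $M_a/S$. Since $\delta\ge\Delta_a$ entrywise, Lemma 4 shows that the updated pair is again a state. In particular, the output is feasible.

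### 3.2. Analysis of the Algorithm

**Lemma 5.** *The state is a Markov jump process in which $e$ is selected at rate $y_e$. Moreover, Algorithm 1 is $c_k$-selectable.*

*Proof.* Represent the randomness of each $e$ by an independent uniform point $(T_e,U_e)\in[0,1]^2$. Here $T_e$ is the arrival time, and $e$ is active if $U_e\le x_e$. It is selected if $U_e\le p_e(T_e)$, where $p_e(t)=y_e(t)\exp(-\int_0^ty_e)$.

Condition on the selections made before time $t$ and on their times. These determine every $p_e$ up to time $t$. The points of the unselected elements remain independent. The point of such an element $e$ is uniform outside the region under $p_e$ on $[0,t)$. The remaining area is $\exp(-\int_0^ty_e)$, so the conditional selection rate is $y_e(t)$.

By (3) and the symmetry of $\delta$, we have $\frac d{dt}\mathbb E y_e(t)\ge-k\,\mathbb E y_e(t)$. Therefore $\Pr[e\in S]=\int_0^1\mathbb E y_e(t)\,dt\ge c_kx_e$. ∎

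For $0<\sigma\le1$, let $X$ be Poisson with mean $\sigma$, and define
$$\theta:=\frac{e^\sigma-1-\sigma}{\sigma},\qquad W_j:=\int_0^1e^{s\sigma}(1-s)^j\,ds,\qquad\eta(\sigma):=\mathbb E\,(\theta-W_X)^+.$$
Note that $W_1=\theta/\sigma$ and $\theta\le e-2<1$.

**Theorem 1** (corresponds to Result 1 from Section 1.1). *Let $0<\sigma\le1$ and $\varepsilon\ge0$. Put $\kappa=k(1+\varepsilon)$ and $c=(1-e^{-\kappa})/\kappa$, and suppose that $kc\le\sigma$. Assume that either $f$ is a coverage function, or $f$ is admissible and $\varepsilon\ge\eta(\sigma)$. Then the output $S$ of Algorithm 1 satisfies*
$$\mathbb E f(S)\ge F_\emptyset(cx)\ge(1-e^{-c})f^+(x).$$

The proof rests on the following bound for one selection.

**Lemma 6.** *Under the assumptions of Theorem 1, fix a state $(S,y)$ and a number $0\le\tau\le\sigma/k$. Put $u=\tau y$ and $v_e(g)=u_g\,\delta(e,g)$. Let $d_e=\partial_eF_S(u)$ and $D=\sum_ey_ed_e$. Then*
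$$\sum_ey_e\bigl[F_{S+e}(u-v_e)-F_S(u)\bigr]\ge(1-\kappa\tau)D.$$

*Proof.* All expectations below refer to the Poisson variables $N_g$ with means $u_g$. Let $H=\mathbb E H_{S\cup R}$. This matrix is positive semidefinite, and (1) gives $0\le H(e,g)\le d_g$.

Fix $e$ and write $v=v_e$. By (3), $v(E)\le k\tau\le\sigma$. For $s\in[0,1]$, the Poisson law with means $u-sv$ has density
$$Z_s=e^{s\,v(E)}\prod_g\bigl(1-s\,\delta(e,g)\bigr)^{N_g}$$
with respect to the law with means $u$. By (2),
$$-\nabla^2F_S(u-sv)=\mathbb E[Z_sH_{S\cup R}].\tag{4}$$
We bound the two terms of $F_{S+e}(u-v)=F_S(u-v)+\partial_eF_S(u-v)$ separately.

*The loss from shrinking.* Since $Z_s\le e^{s\sigma}$, the matrix in (4) is entrywise at most $e^{s\sigma}H$. Taylor's formula and $\int_0^1(1-s)e^{s\sigma}ds=\theta/\sigma$ give
$$F_S(u-v)\ge F_S(u)-\sum_gv(g)\,d_g-\frac\theta\sigma\,v^{\mathsf T}Hv.\tag{5}$$

*The gain from selecting.* Put $W=\int_0^1Z_s\,ds$. This variable has mean $1$ and is nonincreasing in every $N_g$. Integrating (4) gives
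$$\partial_eF_S(u-v)=d_e+\sum_gv(g)\,\mathbb E\bigl[W\,H_{S\cup R}(e,g)\bigr].$$
We claim that
$$\mathbb E\bigl[W\,H_{S\cup R}(e,g)\bigr]\ge\theta H(e,g)-\varepsilon d_e.\tag{6}$$
For a coverage function, both factors on the left are nonincreasing by Lemma 1. Harris's inequality then bounds the left side below by $H(e,g)$, which proves (6).

For a general admissible function, use $W\ge\theta-(\theta-W)^+$ and (1) to get
$$\mathbb E\bigl[W\,H_{S\cup R}(e,g)\bigr]\ge\theta H(e,g)-\mathbb E\bigl[(\theta-W)^+f(e\mid S\cup R)\bigr].$$
In the last expectation, the first factor is nondecreasing and the second is nonincreasing. By Harris's inequality, it is at most $d_e\,\mathbb E(\theta-W)^+$.

To bound $\mathbb E(\theta-W)^+$, mark each of the $N_g$ copies of each $g$ independently with probability $\delta(e,g)$. Let $X$ be the number of marks plus an independent Poisson variable with mean $\sigma-v(E)$. Then $X$ is Poisson with mean $\sigma$, and
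$$\mathbb E\bigl[e^{s\sigma}(1-s)^X\mid N\bigr]=Z_s.$$
So $W=\mathbb E[W_X\mid N]$. Jensen's inequality gives $\mathbb E(\theta-W)^+\le\eta(\sigma)\le\varepsilon$, which proves (6).

*Summing over $e$.* For a matrix $A$, write $\langle A\rangle=\sum_{e,g}y_ey_gA(e,g)H(e,g)$. Combining (5) and (6), the sum in the lemma is at least
$$D-\tau\sum_{e,g}y_ey_g\,\delta(e,g)\,d_g-\frac\theta\sigma\sum_ey_e\,v_e^{\mathsf T}Hv_e+\theta\tau\langle\delta\rangle-k\tau\varepsilon D.\tag{7}$$

Let $Y=\operatorname{diag}(y)$, $\hat\Delta=Y^{1/2}\Delta Y^{1/2}$ and $\hat H=Y^{1/2}HY^{1/2}$. Both $\hat\Delta$ and $\hat H$ are positive semidefinite. The matrix $\hat\Delta$ has the same eigenvalues as $\Delta Y$, which is nonnegative with row sums at most $k$ by (3). Hence $\hat\Delta^2\preceq k\hat\Delta$. Since $0\le\delta\le\Delta$ and $H\ge0$ entrywise,
$$\sum_ey_e\,v_e^{\mathsf T}Hv_e\le\tau^2\operatorname{tr}(\hat\Delta^2\hat H)\le k\tau^2\operatorname{tr}(\hat\Delta\hat H)\le\sigma\tau\langle\Delta\rangle.$$
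The third and fourth terms of (7) therefore sum to at least $-\theta\tau\langle\Delta-\delta\rangle$. As $\theta\le1$ and $H(e,g)\le d_g$, this is at least
$$-\tau\sum_{e,g}y_ey_g\bigl(\Delta(e,g)-\delta(e,g)\bigr)d_g.$$
Using (3) once more, (7) is at least
$$D-\tau\sum_{e,g}y_ey_g\Delta(e,g)\,d_g-k\tau\varepsilon D\ge\bigl(1-k(1+\varepsilon)\tau\bigr)D.\qquad∎$$

*Proof of Theorem 1.* Let $\tau(t)=(1-e^{-\kappa(1-t)})/\kappa$. Then $\tau(0)=c$, $\tau(1)=0$ and $\tau'=-(1-\kappa\tau)$. Also $k\tau(t)\le kc\le\sigma$ for all $t\in[0,1]$.

Let $(S(t),y(t))$ be the state at time $t$, and consider
$$V(t):=F_{S(t)}\bigl(\tau(t)\,y(t)\bigr).$$
Between selections, $V$ changes at rate $\tau'D=-(1-\kappa\tau)D$. By Lemmas 5 and 6, selections increase $V$ at an expected rate of at least $(1-\kappa\tau)D$. There are finitely many reachable states, so $\mathbb E V(t)$ is differentiable, and we have shown that its derivative is nonnegative. Thus
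$$\mathbb E f(S)=\mathbb E V(1)\ge V(0)=F_\emptyset(cx).$$
The second inequality of the theorem is Lemma 2. ∎

### 3.3. Choosing the Parameters

For coverage functions, take $\sigma=1$ and $\varepsilon=0$. Then $c=c_k$ and $kc<1$, so the ratio is $1-e^{-c_k}$.

For admissible functions we need an upper bound on $\eta(\sigma)$. Since $W_0\ge W_1\ge\theta$,
$$\eta(\sigma)\le\sum_{j=2}^4\Pr[X=j]\,(\theta-W_j)^++\theta\Pr[X\ge5].$$
The first three terms of the exponential series give
$$W_j\ge\frac1{j+1}+\frac{\sigma}{(j+1)(j+2)}+\frac{\sigma^2}{(j+1)(j+2)(j+3)}.$$
The table lists the resulting bounds and our choices of $\sigma$ and $\varepsilon$.

| | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|
| $\sigma$ | 0.632 | 0.845 | 0.905 |
| $\theta\le$ | 0.3946 | 0.5716 | 0.6265 |
| $W_2\ge$ | 0.3926 | 0.4156 | 0.4224 |
| $W_3\ge$ | 0.2849 | 0.2982 | 0.3020 |
| $W_4\ge$ | 0.2229 | 0.2315 | 0.2340 |
| $\Pr[X=2]\le$ | 0.1062 | 0.1534 | 0.1657 |
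| $\Pr[X=3]\le$ | 0.0224 | 0.0432 | 0.0500 |
| $\Pr[X=4]\le$ | 0.0036 | 0.0092 | 0.0114 |
| $\Pr[X\ge5]\le$ | 0.0005 | 0.0018 | 0.0025 |
| $\eta(\sigma)\le$ | 0.00349 | 0.0399 | 0.0561 |
| $\varepsilon$ | 0.0035 | 0.04 | 0.06 |
| $c$ | 0.63119… | 0.42070… | 0.30138… |
| $1-e^{-c}\ge$ | **0.468** | **0.343** | **0.260** |

In each column, $\varepsilon\ge\eta(\sigma)$ and $kc\le\sigma$. Together with Lemmas 1 and 5, this proves Result 1. The parameters appear only in the analysis, so a single algorithm achieves all of these guarantees.

### 3.4. One Additional Matroid

**Theorem 2** (corresponds to Corollaries 1–3 from Section 1.1). *Let $x$ lie in the polytopes of $M_1,\dots,M_{k+1}$. For $k=1,2,3$, let $\alpha=0.468,\ 0.343,\ 0.260$ respectively. If $M_{k+1}$ is a partition matroid with unit capacities, we may instead take any $k\ge1$ and $\alpha=1-e^{-c_k}$. Then the intersection of the $k+1$ matroids has an $\alpha$-approximate random-order scheme for cardinality, and an $\alpha$-selectable offline scheme.*

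*Proof.* Let $r$ be the rank function of $M_{k+1}$. For weights $w\ge0$, let $f_w(T)$ be the largest weight of an $M_{k+1}$-independent subset of $T$. By the matroid greedy algorithm [8],
$$f_w(T)=\int_0^\infty r\bigl(T\cap\{e:w_e>\lambda\}\bigr)\,d\lambda.$$
So $f_w$ is admissible by Lemma 1, and in the partition case it is a coverage function. Since $x$ is a convex combination of independent sets of $M_{k+1}$, we have $f_w^+(x)\ge w\cdot x$. Run Algorithm 1 on $M_1,\dots,M_k$. By Theorem 1 and Section 3.3,
$$\mathbb E f_w(S)\ge\alpha\,w\cdot x\qquad\text{for every }w\ge0.\tag{8}$$

For cardinality, accept each element selected by Algorithm 1 if it keeps the accepted set independent in $M_{k+1}$. This rule is online, and it accepts exactly $r(S)$ elements. Now apply (8) with all weights equal to $1$.

For the offline claim, we use the duality argument of [6]. The vectors of selection probabilities of all randomized offline schemes form a polytope. Suppose that no point of this polytope dominates $\alpha x$. Then some $w\ge0$ satisfies $w\cdot p<\alpha\,w\cdot x$ for every point $p$ in it. But an offline scheme can run Algorithm 1 and output a heaviest $M_{k+1}$-independent subset of $S$. This contradicts (8). ∎

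It remains to check the comparison in Corollary 3. The case $k=1$ follows from the values above. For $k\ge2$, we have $c_k\le1/2$ and $1/c_k=k+k/(e^k-1)\le k+0.32$. The inequality $\coth t\le1/t+t/3$ then gives
$$\frac1{1-e^{-c_k}}\le\frac1{c_k}+\frac12+\frac{c_k}{12}<k+1<\frac1{c_{k+1}}.$$

**Why weights are not handled irrevocably.** By (8), the ratio $\alpha$ also holds in random order for arbitrary weights, provided that selected elements may later be discarded to satisfy $M_{k+1}$. Without this option, the weight collected depends on the order in which the elements of $S$ arrive. It is then not a function of $S$ alone, and Theorem 1 does not apply.

## 4. Analysis for Result 2

**Theorem 3** (corresponds to Result 2 from Section 1.1). *For every $\beta>1-e^{-(1-1/e)}$, there are a matroid $M$ and a point $x\in P(M)$ with the following property. For every objective-oblivious offline scheme, there is a function $f$ with $\mathbb E f(S)<\beta f^+(x)$. This $f$ is both a coverage function and a matroid rank function.*

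*Proof.* Let $E=\mathbb Z_n\times\mathbb Z_n$, let $M$ allow at most one element from each row, and let every $x_e=1/n$. For permutations $\pi=(\pi_i)_{i\in\mathbb Z_n}$ of $\mathbb Z_n$, give the element $(i,j)$ the label $\pi_i(j)$. Let $f_\pi(T)$ be the number of distinct labels in $T$. This is the rank function of a partition matroid, and it is a coverage function.

Choose $s\in\mathbb Z_n$ uniformly, and take from each row $i$ the element with label $i+s$. This set has marginals $x$ and contains every label. So $f_\pi^+(x)=n$ for every $\pi$.

Now choose the permutations independently and uniformly. The output $S$ of the scheme is independent of them. It has at most one element from each row, and only from rows that contain an active element. Therefore
$$\mathbb E|S|\le m:=n\bigl(1-(1-1/n)^n\bigr).$$
Given $S$, the labels of its elements are independent and uniform. By concavity,
$$\frac{\mathbb E f_\pi(S)}n=\mathbb E\bigl[1-(1-1/n)^{|S|}\bigr]\le1-(1-1/n)^m.$$
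The right-hand side tends to $1-e^{-(1-1/e)}$, so it is below $\beta$ for large $n$. Some choice of $\pi$ does no better than this average. ∎
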